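\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\ffg}[1]{\frg^{(#1)}}
\newcommand{\eps}{\varepsilon}

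\begin{document}
\title[Connections admit degenerate oper structures]{Connections admit degenerate oper structures:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of D.~Arinkin, a meromorphic connection on a curve with connected reductive structure group is gauge equivalent to a possibly degenerate oper. We give a short proof that stays on the trivial bundle and uses no moduli spaces. The connection is joined by a straight line to an explicit Higgs field with values in the principal $\frsl(2)$. An oper structure of this Higgs field is deformed along the line and then specialized.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}
Throughout, $\kk$ is an algebraically closed field of characteristic zero, $\F$ is the function field of a smooth connected projective curve $X/\kk$, and $G/\kk$ is a connected reductive group. Choose a maximal torus and a Borel subgroup $T\subset B\subset G$, and let $S$ be the resulting set of simple roots. Write $\frb\subset\frg$ for the Lie algebras of $B\subset G$, put $\frn=[\frb,\frb]$, and set
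\[\ffg{-1}:=\frb\oplus\bigoplus_{\alpha\in S}\frg_{-\alpha}=\{x\in\frg:[x,\frn]\subset\frb\}.\]
A \emph{meromorphic $G$-connection} is an expression $\nabla=d+A$ with $A\in\frg\otimes_\kk\Omega_{\F/\kk}$. Its gauge transform by $g\in G(\F)$ is
\[\Ad(g)\nabla=d+\Ad(g)A-(dg)g^{-1}.\]
One calls $\nabla$ a \emph{possibly degenerate oper} if $A\in\ffg{-1}\otimes_\kk\Omega_{\F/\kk}$.

The purpose of this note is to give a short proof of the following theorem.

\begin{THEOREM}[{D.~Arinkin, \cite[Theorem~A]{Ar}}]\label{th:main}
Every meromorphic $G$-connection is gauge equivalent to a possibly degenerate oper.
\end{THEOREM}

The argument also covers the stronger form of the theorem given in \cite[Section~2.6]{Ar}, which allows Higgs fields and arbitrary $G$-bundles (Theorem~\ref{th:field} and Corollary~\ref{co:bundle}).

The proof rests on one example. Let $K$ be a sufficiently positive line bundle generated by two sections $u,v$, and consider
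\[\Phi=\begin{pmatrix}u&0\\ v&-u\end{pmatrix},\qquad \sigma=(v^n:u^n):X\to\PP^1.\]
For $\SL(2)$ the oper condition is empty. The principal homomorphism $\SL(2)\to G$ therefore turns $(\Phi,\sigma)$ into a Higgs field on the trivial $G$-bundle together with an oper structure. The deformations of this oper structure are controlled by a direct sum of powers of $K$, and for large $n$ this sum has no $H^1$. Hence the oper structure deforms along the line $(1-\eps)\Phi+\eps\nabla$. Since $G/B$ is proper, it can then be specialized to $\eps=1$.

\subsection{Generic oper structures}
A possibly degenerate oper $d+A$ is \emph{non-degenerate} if, for each $\alpha\in S$, the $\frg_{-\alpha}$-component of $A$ is non-zero. A connection is \emph{irreducible} if none of its gauge transforms has its matrix in the Lie algebra of a proper parabolic subgroup.

\begin{corollary}[{\cite[Corollary~1.1]{Ar}}]
An irreducible meromorphic $G$-connection is gauge equivalent to a non-degenerate oper.
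\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:main}. If the $\frg_{-\alpha}$-component of the resulting matrix were zero, the matrix would lie in the standard parabolic subalgebra attached to $S-\{\alpha\}$.
\end{proof}

As in \cite{Ar}, we make no claim about non-degeneracy for reducible connections.

\subsection{Relation to the original proof}
The overall strategy is due to Arinkin: find a Higgs field with an unobstructed oper structure, deform, and specialize. The notion of unobstructedness (Definition~\ref{def:unobstructed}) comes from \cite[Proposition~3.3 and Section~6]{Ar}. The triangular shape of $\Phi$ and the filtration argument in Lemma~\ref{lm:linear} follow \cite[Section~6.1]{Ar}. None of the results of \cite{Ar} is used here.

In \cite{Ar}, the Higgs field lives on a bundle induced from a sufficiently negative $T$-bundle. To get from there to the given connection, one has to know that the stack of bundles with connection of fixed degree is irreducible. This is proved by dimension estimates on the Harder--Narasimhan strata, with separate cases for genus zero, one, and higher. The deformation step uses dg-stacks, and the specialization step uses Drinfeld's compactification.

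The new ingredient here is an explicit unobstructed example on the \emph{trivial} bundle (Proposition~\ref{prop:example}). Connections and Higgs fields on that bundle lie in one vector space, so no irreducibility theorem and no stacks are needed. The vanishing of $H^1$, obtained in \cite[Section~6.2]{Ar} by modifying the bundle, comes from a comparison of two determinants. For this we decompose $\frg$ under the principal $\frsl(2)$. That decomposition goes back to B.~Kostant \cite{Ko}, and it is a standard tool for Higgs bundles and opers \cite{Hi,BD}.

\subsection{Difference connections}
R.~Kashyap \cite{Ka} has recently proved an analogue of Theorem~\ref{th:main} for difference connections. That proof already avoids stacks by working with maps $X\to G/B$, and the lifting argument of Section~\ref{sec:lifting} is the differential counterpart of \cite[Proposition~5.1]{Ka}. The unobstructed map in \cite[Sections~3--4]{Ka} is not explicit. Its existence is deduced from Steinberg's theory of regular elements, an open torus orbit in a subvariety of $G/B$, and weak approximation for tori. The example above requires none of these.

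\subsection{Other related results}
The analogous question on the punctured formal disk was settled by E.~Frenkel and X.~Zhu \cite{FZ}; their theorem is derived from Theorem~\ref{th:main} in \cite[Section~7]{Ar}. For classical groups, D.~Beraldo, D.~Kazhdan, and T.~Schlank \cite{BKS} show that the space of generic, possibly degenerate oper structures on a local system is homologically contractible. Their Tsen-type argument treats each classical series separately and does not reach the exceptional groups. For the role of these spaces in the geometric Langlands correspondence, see \cite{GLC}.

\subsection{Organization}
Section~\ref{sec:conventions} fixes the notation and restates the theorem so that it includes Higgs fields. In Section~\ref{sec:pencil}, the theorem is deduced from three propositions. These are proved in Sections~\ref{sec:specialization}, \ref{sec:deformation}, and~\ref{sec:example}, which can be read independently of each other.

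\section{Conventions}\label{sec:conventions}

Tensor products are over $\kk$, except that two vector bundles are tensored over the structure sheaf.

\subsection{Reductive groups}
Let $\frg=\bigoplus_j\frg_j$ be the grading by the height of roots, with $\frg_0$ the Lie algebra of $T$. The subspaces $\ffg{j}:=\bigoplus_{i\ge j}\frg_i$ are $B$-invariant. We have $\ffg{0}=\frb$, and $\ffg{-1}$ is the space defined above.

The $B$-bundle $G\to G/B$ is trivial over the translates of the big cell. Thus any morphism from a scheme to $G/B$ lifts to $G$ locally in the Zariski topology. Two lifts differ by right multiplication by a $B$-valued function.

\subsection{$K$-connections}
Let $K$ be a line bundle on a $\kk$-scheme $Y$. A \emph{$K$-connection} (on the trivial $G$-bundle) is a formal sum $\nabla=\partial+A$, where $\partial:\cO_Y\to K$ is a $\kk$-linear derivation and $A\in\frg\otimes H^0(Y,K)$. If $\partial=0$, it is called a \emph{Higgs field}. This is the version of P.~Deligne's $\lambda$-connections used in \cite{Ar}.

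For a locally defined map $g$ from $Y$ to $G$, put
\[\nabla[g]:=g^{-1}\partial g+\Ad(g^{-1})A.\]
This local section of $\frg\otimes K$ is the matrix of the gauge transform $\Ad(g^{-1})\nabla$. All such formulas may be read in a faithful matrix representation of $G$.

\subsection{Opers}
In the rest of the note, oper structures are allowed to be degenerate.

\begin{definition}
An \emph{oper structure} for $\nabla$ is a morphism $s:Y\to G/B$ such that $\nabla[g]$ is a section of $\ffg{-1}\otimes K$ for every local lift $g$ of $s$.
\end{definition}

If $b$ takes values in $B$, then
\begin{equation}\label{eq:B}
\nabla[gb]=b^{-1}\partial b+\Ad(b^{-1})\nabla[g],
\end{equation}
and the first term lies in $\frb\otimes K$. It is therefore enough to test one lift near each point.

\subsection{Main result}
We prove the following statement, in which $Y=\Spec\F$ and $K=\cO_Y$.

\begin{theorem}\label{th:field}
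Let $\nabla=\partial+A$, where $\partial:\F\to\F$ is a $\kk$-linear derivation, possibly zero, and $A\in\frg\otimes\F$. Then $\nabla[g]\in\ffg{-1}\otimes\F$ for some $g\in G(\F)$.
\end{theorem}

Theorem~\ref{th:main} follows by choosing an isomorphism $\Omega_{\F/\kk}\simeq\F$. The bundle version of \cite[Section~2.6]{Ar} also follows. In its statement, a $K$-connection on a $G$-bundle is given in local trivializations by expressions $\partial+A$ that are related by gauge transformations.

\begin{corollary}\label{co:bundle}
Let $K$ be any line bundle on $X$, and let $\nabla$ be a $K$-connection on a $G$-bundle $\cF$ over $X$. Then $\cF$ has a reduction to $B$ such that, in the local trivializations compatible with the reduction, the matrix of $\nabla$ lies in $\ffg{-1}\otimes K$.
\end{corollary}
\begin{proof}
By the theorems of Tsen and Steinberg \cite[Theorem~1.9]{St}, $H^1(\F,G)$ is trivial. Trivialize $\cF$ and $K$ over $\Spec\F$. Theorem~\ref{th:field} gives the required reduction at the generic point, and it extends to $X$ because $G/B$ is proper. The image of the matrix in $(\frg/\ffg{-1})\otimes K$ vanishes generically, hence everywhere.
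\end{proof}

\section{A pencil of connections}\label{sec:pencil}

Fix $\nabla=\partial+A$ as in Theorem~\ref{th:field}. We assume that $G$ is not a torus, since otherwise there is nothing to prove.

Choose an effective divisor $D$ that bounds the poles of $A$ and of the rational vector field $\partial$, and whose degree exceeds twice the genus of $X$. Put $K:=\cO_X(D)$, viewed as a subsheaf of $\F$. Then $\nabla$ is a $K$-connection on $X$. By the Riemann--Roch theorem, $K$ is globally generated and
\begin{equation}\label{eq:RR}
H^1(X,K^r)=0\qquad(r\ge1).
\end{equation}

\subsection{Higgs fields}
Write $\frg_X:=\frg\otimes\cO_X$. A morphism $s:X\to G/B$ defines subbundles $\ffg{j}_s\subset\frg_X$, equal to $\Ad(g)(\ffg{j}\otimes\cO_X)$ for any local lift $g$ of $s$.

Suppose that $s$ is an oper structure for a Higgs field $\Phi\in\frg\otimes H^0(X,K)$; this means that $\Phi$ is a section of $\ffg{-1}_s\otimes K$. Since $[\ffg{-1},\ffg{0}]\subset\ffg{-1}$, we obtain a map of vector bundles
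\[\delta:\frg_X/\ffg{0}_s\to(\frg_X/\ffg{-1}_s)\otimes K,\qquad \xi\mapsto[\Phi,\xi].\]

\begin{definition}\label{def:unobstructed}
The oper structure $s$ is \emph{unobstructed} if $\delta$ is surjective and $H^1(X,\ker\delta)=0$.
\end{definition}

\subsection{The pencil}
Given a Higgs field $\Phi\in\frg\otimes H^0(X,K)$ and a variable $\eps$, put
\[\nabla_\eps:=(1-\eps)\Phi+\eps\nabla=\eps\partial+\bigl(\Phi+\eps(A-\Phi)\bigr).\]
For any $\kk[\eps]$-algebra $R$, this is a $(K\otimes R)$-connection on $X\times\Spec R$, with $\partial$ extended $R$-linearly.

Let $\LL:=\kk((\eps))$. Denote by $\F_\LL$ the function field of $X\times\Spec\LL$, that is, the fraction field of the domain $\F\otimes\LL$. The derivation $\partial$ extends to an $\LL$-linear derivation of $\F_\LL$.

\subsection{Plan of proof}
We need three statements.

\begin{proposition}\label{prop:specialization}
Suppose that $\nabla_\eps[g]\in\ffg{-1}\otimes\F_\LL$ for some $g\in G(\F_\LL)$. Then $\nabla[g_1]\in\ffg{-1}\otimes\F$ for some $g_1\in G(\F)$.
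\end{proposition}

\begin{proposition}\label{prop:deformation}
Suppose that $\Phi$ has an unobstructed oper structure. Then $\nabla_\eps[g]\in\ffg{-1}\otimes\F_\LL$ for some $g\in G(\F_\LL)$.
\end{proposition}

\begin{proposition}\label{prop:example}
Some Higgs field $\Phi\in\frg\otimes H^0(X,K)$ has an unobstructed oper structure.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:field}]
Form the pencil using the Higgs field of Proposition~\ref{prop:example}. Then apply Propositions~\ref{prop:deformation} and~\ref{prop:specialization}.
\end{proof}

\section{Specialization of opers}\label{sec:specialization}

We use Chevalley's extension theorem \cite[Theorem~5.21]{AM}: a homomorphism from a subring of a field to an algebraically closed field extends to some valuation ring of the former field.

\begin{proof}[Proof of Proposition~\ref{prop:specialization}]
Extend the $\kk$-algebra homomorphism $\kk[\eps]\to\kk$, $\eps\mapsto1$, to a homomorphism $\pi:R\to\kk$, where $R$ is a valuation ring of $\LL$. Extend $\pi$ further, first $\F$-linearly to $\F\otimes R\to\F$, and then to the local ring
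\[\cR:=\{a/b:\ a,b\in\F\otimes R,\ \pi(b)\ne0\}\subset\F_\LL.\]
The derivation $\partial$ preserves $\F\otimes R$ and commutes with $\pi$ there. By the quotient rule, it also preserves $\cR$ and commutes with $\pi:\cR\to\F$.

The ring $\cR$ is a valuation ring of $\F_\LL$ (the Gauss extension of $R$). Indeed, write a non-zero $a\in\F\otimes\LL$ as $\sum\phi_i\otimes c_i$, with the $\phi_i$ linearly independent over $\kk$. Let $c$ be a coefficient $c_i$ of least valuation. Then $a/c\in\F\otimes R$, and
\[\pi(a/c)=\sum\pi(c_i/c)\phi_i\ne0\]
because one of the ratios $c_i/c$ equals $1$. Hence every non-zero element of $\F_\LL$ is the product of an element of $\LL^\times$ and a unit of $\cR$. As $R$ is a valuation ring of $\LL$, either this element or its inverse belongs to $\cR$.

By the valuative criterion of properness, the point $gB\in(G/B)(\F_\LL)$ comes from $(G/B)(\cR)$. Since $\cR$ is local, this $\cR$-point lifts to some $g'\in G(\cR)$. We have $g'\in gB(\F_\LL)$, so \eqref{eq:B} gives
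\[\nabla_\eps[g']\in(\ffg{-1}\otimes\F_\LL)\cap(\frg\otimes\cR)=\ffg{-1}\otimes\cR.\]
Put $g_1:=\pi(g')\in G(\F)$. Since $\pi(\eps)=1$, we get $\nabla[g_1]=\pi(\nabla_\eps[g'])\in\ffg{-1}\otimes\F$.
\end{proof}

\section{Deformations of opers}\label{sec:deformation}

Let $s$ be an unobstructed oper structure for $\Phi$. Put
\[X_\ell:=X\times\Spec\kk[\eps]/(\eps^{\ell+1}),\]
and define $U_\ell$ in the same way for an open set $U\subset X$.

\subsection{Proof of Proposition~\ref{prop:deformation}: lifting}\label{sec:lifting}
We construct compatible oper structures $s_\ell:X_\ell\to G/B$ for $\nabla_\eps$, starting from $s_0=s$. Suppose that $\ell\ge1$ and that $s_{\ell-1}$ has been constructed.

Since $G/B$ is smooth, the local extensions of the morphism $s_{\ell-1}$ to $X_\ell$ form a torsor on $X$ under
\[s^*T_{G/B}=\frg_X/\ffg{0}_s.\]
Here a local section $\xi$ of $\frg_X$ acts as left multiplication by the $G$-valued function $1+\eps^\ell\xi$.

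Over a small affine open set $U$, take such an extension and lift it to $g:U_\ell\to G$. Let $\bar g$ be the restriction of $g$ to $U$. On $U_\ell$ we have $\eps^{2\ell}=0$ and $\eps\partial(\eps^\ell\xi)=0$. Therefore
\begin{equation}\label{eq:linearization}
\nabla_\eps[(1+\eps^\ell\xi)g]=\nabla_\eps[g]+\eps^\ell\Ad(\bar g^{-1})[\Phi,\xi].
\end{equation}
Because $s_{\ell-1}$ is an oper structure, the class of $\nabla_\eps[g]$ modulo $\ffg{-1}$ has the form $\eps^\ell c$, where $c$ is a section of $(\frg/\ffg{-1})\otimes K$ over $U$. By \eqref{eq:linearization}, the extension $(1+\eps^\ell\xi)gB$ is an oper structure if and only if
\[\delta(\xi)=-\Ad(\bar g)c.\]
This equation has local solutions because $\delta$ is surjective. Thus the local extensions of $s_{\ell-1}$ that are oper structures form a torsor under $\ker\delta$. Since $H^1(X,\ker\delta)=0$, the torsor has a global section, which we take for $s_\ell$.

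\subsection{Proof of Proposition~\ref{prop:deformation}: algebraization}
We use Grothendieck's theorem \cite[Th\'eor\`eme~5.4.1]{EGA}: if $Y$ and $Z$ are proper over $\kk[[\eps]]$, then any compatible system of $\kk[[\eps]]$-morphisms between their reductions modulo the powers of $\eps$ comes from a morphism $Y\to Z$. It shows that the $s_\ell$ are the restrictions of a morphism
\[\hat s:X\times\Spec\kk[[\eps]]\to G/B.\]

Let $\cO\subset\F_\LL$ be the local ring of the source at the generic point of the fiber $\eps=0$. It is preserved by $\partial$. Lift $\hat s$ over this local ring to $g\in G(\cO)$. Since each $s_\ell$ is an oper structure, the image of $\nabla_\eps[g]$ in $(\frg/\ffg{-1})\otimes\cO$ is divisible by every power of $\eps$. The local ring $\cO$ is Noetherian and $\eps$ lies in its maximal ideal, so this image is zero. \qed

\section{Oper Higgs fields and the principal $\SL(2)$}\label{sec:example}

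\subsection{The principal $\SL(2)$}
Let $h\in\frg_0$ be the sum of the positive coroots, so that $\frg_j$ is the eigenspace of $\ad(h)$ with eigenvalue $2j$. Write $h=\sum_{\alpha\in S}c_\alpha\alpha^\vee$, and choose $e_\alpha\in\frg_\alpha$ and $f_\alpha\in\frg_{-\alpha}$ with $[e_\alpha,f_\alpha]=\alpha^\vee$. Then
\[e:=\sum_{\alpha\in S}e_\alpha\in\frg_1,\qquad h\in\frg_0,\qquad f:=\sum_{\alpha\in S}c_\alpha f_\alpha\in\frg_{-1}\]
form an $\frsl(2)$-triple. We identify $\frsl(2)$ with its span and note that $\frsl(2)\subset\ffg{-1}$.

The triple integrates to a homomorphism $\SL(2)\to G$. It sends the upper triangular subgroup $B_2$, which is the stabilizer of $(1:0)\in\PP^1$, into $B$. We thus get a map $\PP^1=\SL(2)/B_2\to G/B$.

\begin{lemma}\label{lm:linear}
If $a\in\frsl(2)$ and $a\notin\kk e$, then $[a,\frg]+\ffg{-1}=\frg$.
\end{lemma}
\begin{proof}
Write $a=pf+qh+re$. By descending induction on $j$, it is enough to show that each $y\in\frg_j$ with $j\le-2$ is congruent to some $[a,z]$ modulo $\ffg{j+1}$.

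Suppose $p\ne0$. In a finite-dimensional $\frsl(2)$-module, vectors of negative weight lie in the image of $f$. So we can take $z\in\frg_{j+1}$ with $[pf,z]=y$.

Suppose $p=0$. Then $q\ne0$, and we take $z=y/(2jq)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:example}: the example}
Since $K$ is globally generated and $X$ is a curve, there are sections $u,v\in H^0(X,K)$ with no common zero. Fix an integer $n$ such that $2n$ is at least the height of every root. Put
\[\Phi:=uh+vf=\begin{pmatrix}u&0\\v&-u\end{pmatrix},\qquad\sigma:=(v^n:u^n):X\to\PP^1,\]
and let $s$ be the composition of $\sigma$ with $\PP^1\to G/B$.

If $\gamma$ is a local lift of $\sigma$ to $\SL(2)$, then its image in $G$ is a local lift of $s$, and $\Ad(\gamma^{-1})\Phi$ lies in $\frsl(2)\otimes K\subset\ffg{-1}\otimes K$. Hence $s$ is an oper structure for $\Phi$.

Let us check that $\delta$ is surjective at each closed point $x\in X$. Trivialize the fiber of $K$ at $x$, and pick $\gamma\in\SL(2,\kk)$ that sends $(1:0)$ to $\sigma(x)$. Conjugation by $\gamma$ identifies the fiber of $\delta$ at $x$ with
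\[\ad(a):\frg/\frb\to\frg/\ffg{-1},\qquad a:=\Ad(\gamma^{-1})\Phi(x)\in\frsl(2).\]
If $u(x)\ne0$, the matrix $a$ has eigenvalues $\pm u(x)$, so it is not nilpotent. If $u(x)=0$, we may take $\gamma=1$, and then $a=v(x)f\ne0$. In both cases $a\notin\kk e$, and Lemma~\ref{lm:linear} applies.

\subsection{Proof of Proposition~\ref{prop:example}: the kernel}
Decompose $\frg$ into irreducible $\SL(2)$-modules $V$. The eigenvalues of $\ad(h)$ are even, so each $V$ has odd dimension $2m+1$. It is the sum of the lines $V\cap\frg_j$ for $|j|\le m$. In particular, $m\le2n$.

The Higgs field $\Phi$ takes values in $\frsl(2)$, and $s$ lifts locally to $\SL(2)$. Therefore both $\ad(\Phi)$ and the subbundles $\ffg{j}_s$ are compatible with this decomposition. Writing $V_X:=V\otimes\cO_X$ and $V_s^{(j)}:=V_X\cap\ffg{j}_s$, we see that $\delta$ is a direct sum of surjections
\[\delta_V:V_X/V_s^{(0)}\to(V_X/V_s^{(-1)})\otimes K.\]
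Both sides vanish if $m=0$, so assume $m\ge1$.

The character of $B_2$ of weight $1$ corresponds to the tautological line bundle $\cO(-1)$ on $\PP^1$. For $1\le j\le m$, the quotient $V_s^{(-j)}/V_s^{(-j+1)}$ is associated with the character of weight $-2j$. It is therefore isomorphic to $\sigma^*\cO(2j)=K^{2jn}$. So the source and the target of $\delta_V$ are filtered with successive quotients
\[K^{2n},\,K^{4n},\dots,K^{2mn}\qquad\text{and}\qquad K^{4n+1},\dots,K^{2mn+1},\]
respectively (the second list is empty if $m=1$). Their ranks are $m$ and $m-1$. Hence $\ker\delta_V$ is a line bundle, and comparing determinants gives
\[\ker\delta_V\simeq K^{2n-m+1}.\]
The exponent is positive, so $H^1(X,\ker\delta_V)=0$ by \eqref{eq:RR}. Summing over $V$, we obtain $H^1(X,\ker\delta)=0$. Thus $s$ is unobstructed. \qed

\end{document}
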